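\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fc}{\mathcal{F}_{con}}
\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf 4D black holes and the 0A matrix model\\[2mm] away from the self-dual radius\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
\begin{center}
{\large \bf Abstract}
\end{center}
\noindent
We determine at which radii the 0A matrix model gives the free energy of a four-dimensional BPS black hole with quantized charges near a multi-conifold point. With real electric potentials this happens only at the self-dual radius and, for odd flux, at half of it. With complex potentials it happens if and only if the radius is a rational multiple $a/b$ of the self-dual one. At least $ab$ conifolds are then needed, and there is a unique solution with exactly $ab$. In this solution the black hole index is twisted by roots of unity. We also construct compact Calabi--Yaus that support these black holes. The local geometry proposed for $n$ times the self-dual radius is embedded, with all its moduli, for every $n\leq 24$, and its analogue at radius $a/b$ for $a,b\leq 9$. A single family of compact Calabi--Yaus accommodates all radii with $ab\leq 252$.
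\vfill
\end{titlepage}

\section{Introduction}

The relation of Ooguri, Strominger and Vafa \cite{OSV} expresses the partition function of a BPS black hole, in type IIB theory on a Calabi--Yau threefold, in terms of topological string amplitudes:
\begin{equation}
\F_{BH}\equiv\ln\sum_{Q}\Omega(p,Q)\,e^{-\phi\cdot Q}
=\F_{top}\Big(p+\frac{i\phi}{\pi}\Big)+\overline{\F}_{top}\Big(p-\frac{i\phi}{\pi}\Big).
\label{osv}
\end{equation}
Here $p$ and $Q$ are the integer magnetic and electric charges, $\phi$ are the electric potentials, and $X=p+i\phi/\pi$ are the A-periods of the holomorphic three-form at the horizon.

Near a conifold point, $\F_{top}$ reduces to the free energy of the $c=1$ string at self-dual radius \cite{GhV}. Danielsson, Johansson, Larfors, Olsson and Vonk \cite{DJLOV}, building on \cite{DOV}, observed that the free energy of the 0A matrix model splits in the same way as Eq.\ (\ref{osv}). At the self-dual radius they matched it to a black hole on a compact Calabi--Yau with one node. At $n$ times this radius they wrote it as a sum over $n$ conifolds, following \cite{GV}, and proposed a local geometry of the form
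\begin{equation}
st=\prod_{k=1}^{n}(uv-\mu_k).
\label{Yn}
\end{equation}
They left open whether this geometry embeds in a compact Calabi--Yau, even for $n=2$.

The exact holomorphic factorization was obtained by Maldacena and Seiberg \cite{MS}. Mukherjee, Mukhi and Nigam \cite{MMN} then showed that at $a/b$ times the self-dual radius each factor is exactly a sum of $ab$ conifold amplitudes. Their analysis concerns non-compact geometries, and does not ask whether other decompositions or other radii are possible. A general radius can be reached by passing to the refined topological string \cite{DV}, for which there is a version of Eq.\ (\ref{osv}) on local geometries \cite{AS}. In this letter we stay with the ordinary topological string and the ordinary black hole index.

There is an obstacle to turning these decompositions into black holes. For real $\phi$, the real parts of the periods are magnetic charges, so they must be integers. The periods found in \cite{DJLOV,MMN} are instead spaced by fractions such as $2/n$. We will show that no other choice of conifolds removes this problem, but that imaginary parts in the potentials do. Let $q\geq0$ be the integer Ramond--Ramond flux, and let $\rho$ be the radius in units of the self-dual one. We ask when the genus expansion of the matrix model equals that of a black hole near a point with finitely many nodes, and find the following.
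\begin{enumerate}
\item[(i)] This is possible if and only if $\rho=a/b$ is rational.
\item[(ii)] It is possible with real potentials if and only if $\rho=1$, or $\rho=1/2$ and $q$ is odd.
\item[(iii)] For coprime $a$ and $b$, at least $ab$ nodes are needed. With exactly $ab$ nodes the charges and potentials are unique up to ordering and signs, and the equality is exact.
\end{enumerate}
In particular, the black hole interpretation of \cite{DJLOV} does not extend as it stands to any higher multiple of the self-dual radius. At those radii the matrix model computes a twisted index.

We then construct the compact manifolds. We embed Eq.\ (\ref{Yn}) for all $n\leq24$, and its generalization to rational radius for all $a,b\leq9$. A third construction, with independent nodes, covers all radii with $ab\leq252$. In each case we show that the required magnetic charges exist in the integral homology lattice. The ambient families are well known \cite{Schoen,MV,AM}. Schoen's manifold was used to embed collections of conifolds in \cite{CGQU}, and its degenerations to orbifolded conifolds were studied in \cite{Lau}. To our knowledge, the embeddings with $n>9$ and the integrality statements have not appeared before.

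We use two physical inputs without proof, as in \cite{DJLOV}. One is Eq.\ (\ref{osv}). The other is that each node contributes the universal amplitude of one light hypermultiplet in the double scaling limit \cite{GhV,AGNT,GV}.

Statements (i)--(iii) are derived in section \ref{sec:radii}, and the compact geometries are constructed in section \ref{sec:compact}. In section \ref{sec:bh} we combine the two and discuss the entropy. We end with some open problems.

\section{The conifolds of the 0A matrix model}
\label{sec:radii}

We set $\alpha'=1/2$, so that the self-dual radius is $1/2$ and $\rho=2R$. Polynomials of degree at most two in the chemical potential $\mu$ are non-universal, and we write $\doteq$ for equality up to such terms. The exact grand canonical free energy is\footnote{If both fluxes of \cite{MS} are present, $q$ stands for $|q|+|\tilde q|$. The remaining flux dependence is linear in $\mu$.} \cite{MS}
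\begin{equation}
\F_{0A}\doteq f\Big(\frac{q+i\mu}{2},\rho\Big)+f\Big(\frac{q-i\mu}{2},\rho\Big),
\label{F0A}
\end{equation}
where
\begin{equation}
\partial_x^3f(x,\rho)=\int_0^\infty d\tau\,\tau^2e^{-\tau x}K_\rho(\tau),\qquad
K_\rho(\tau)=\frac{1}{4\sinh\frac{\tau}{2}\,\sinh\frac{\tau}{2\rho}}.
\label{kernel}
\end{equation}
The conifold amplitude is $\Fc(x)=f(x,1)$. Up to a quadratic polynomial it equals $\ln G(1+x)$, with $G$ the Barnes function, and its genus expansion is
\begin{equation}
\Fc(x)\sim\frac{x^2}{2}\ln x-\frac{1}{12}\ln x+\sum_{g\geq2}\frac{B_{2g}}{2g(2g-2)}\,x^{2-2g}.
\end{equation}
A vanishing cycle with period $X$ contributes $\Fc(X/2)$ to $\F_{top}$ \cite{DJLOV}.

Consider now $N$ vanishing cycles, with magnetic charges $p_j\in\mathbb Z$. If $\mu$ is to be conjugate to an electric charge, the potentials must depend linearly on it:
\begin{equation}
\phi_j=\pi(c_j\mu-i\theta_j),\qquad c_j\in\mathbb R,\quad\theta_j\in\mathbb C .
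\label{phi}
\end{equation}
Real potentials correspond to imaginary $\theta_j$. A real $\theta_j$ inserts the phase $e^{i\pi\theta_jQ_j}$ in the sum over states, which is the action of a gauge transformation. Both sides of Eq.\ (\ref{osv}) are holomorphic in $\phi$, and complex values are already needed to extract $\Omega(p,Q)$ from it \cite{DM}.

Cycles with $c_j=0$ contribute constants and can be dropped. Reversing the orientation of a cycle does not change the expansion at large $\mu$, so we can take $c_j>0$. In the double scaling limit we then have
\begin{equation}
\F_{BH}\doteq\sum_{j=1}^Nw_j\left[\Fc\Big(\frac{p_j+\theta_j+ic_j\mu}{2}\Big)+\Fc\Big(\frac{p_j-\theta_j-ic_j\mu}{2}\Big)\right].
\label{FBH}
\end{equation}
For nodes, all $w_j=1$. We keep the weights because the obstructions in (i) and (ii) hold for arbitrary $w_j$, and so cannot be evaded by adding light vector multiplets. The number $N$ and all parameters may depend on $q$ and $\rho$.

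Put $x=i\mu/2$. Rotating the contour in Eq.\ (\ref{kernel}) and using Watson's lemma, we obtain the large $\mu$ expansion of $\partial_x^3f(\zeta+x,\rho)$ from the Taylor series of $\tau^2e^{-\tau\zeta}K_\rho(\tau)$ by the replacement $\tau^k\to k!/x^{k+1}$. Since $K_\rho$ is even, the same rule applies to $\partial_x^3f(\zeta-x,\rho)$ with $e^{+\tau\zeta}$ in place of $e^{-\tau\zeta}$. For the terms of Eq.\ (\ref{FBH}) we also rescale $\tau$ by $c_j$. It follows that Eqs.\ (\ref{F0A}) and (\ref{FBH}) agree to all orders in $1/\mu$ if and only if
\begin{equation}
2\cosh\frac{q\tau}{2}\;K_\rho(\tau)=\sum_{j=1}^Nw_j\,e^{-\theta_j\tau/2c_j}\;2\cosh\frac{p_j\tau}{2c_j}\;K_1\Big(\frac{\tau}{c_j}\Big)
\label{master}
\end{equation}
as meromorphic functions of $\tau$. This criterion allows for any mixing between genera, and between holomorphic and anti-holomorphic terms.

\subsection{Irrational radii}

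Let us compare residues. The $j$th term on the right of Eq.\ (\ref{master}) has its poles at $\tau=2\pi ic_jm$ with $m\in\mathbb Z$. Because $p_j$ is an integer, the last two factors are even about each of these points. The residue therefore comes from the exponential alone, and equals
\begin{equation}
-w_jc_j\,\theta_j\,e^{i\pi(p_j-\theta_j)m}.
\end{equation}
Choose an even integer $L>0$ such that $L/c_j$ is an integer whenever $c_j$ is rational, and fix a rational number $\kappa\geq0$. Consider the points $\tau=2\pi i(\kappa+Lk)$ with $k=1,2,\ldots$. Only terms with rational $c_j$ can have poles there, and the set of terms that do is independent of $k$. The residues of the right hand side thus form a sequence
\begin{equation}
E(k)=\sum_j\theta_jA_j\lambda_j^k,\qquad\lambda_j=e^{i\pi(p_j-\theta_j)L/c_j},
\label{Ek}
\end{equation}
with constants $A_j$. Recall that geometric sequences with distinct nonzero ratios are linearly independent.

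On the left hand side, if $m/\rho$ is not an integer, the pole at $\tau=2\pi im$ is simple and has residue
\begin{equation}
\frac{(-1)^{(q+1)m}}{i\sin(\pi m/\rho)}.
\label{resL}
\end{equation}
Suppose that $\rho$ is irrational, and take $\kappa=0$. Then
\begin{equation}
E(k)\sin(\pi Lk/\rho)=-i,\qquad k=1,2,\ldots
\end{equation}
Both sides are finite sums of geometric sequences. By linear independence the identity also holds at $k=0$, where it reads $0=-i$. Hence $\rho$ must be rational. From now on we write $\rho=a/b$, with $a$ and $b$ coprime.

\subsection{Real potentials}

The left hand side of Eq.\ (\ref{master}) is now periodic under $\tau\to\tau+4\pi ia$. If we take $L$ to be a multiple of $2a$, the sequence $E(k)$ must be constant. For real potentials, each $\theta_j$ is either zero or imaginary. In the first case the term is absent from Eq.\ (\ref{Ek}), and in the second case $|\lambda_j|\neq1$. The constant is therefore zero, and the left hand side has vanishing residue at $2\pi i\kappa$ for every rational $\kappa>0$.

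If $a>1$, Eq.\ (\ref{resL}) gives a nonzero residue at $\kappa=1$. So $a=1$. At $\kappa=m/b$ with $0<m<b$, the residue is a nonzero multiple of
\begin{equation}
\frac{\cos(\pi qm/b)}{\sin(\pi m/b)}.
\end{equation}
If the cosine vanishes for $m=1$, it equals $-1$ for $m=2$, which excludes $b\geq3$. We are left with $b=1$, and with $b=2$ for odd $q$. Both cases occur, as we will see next.

\subsection{Rational radii}

We first construct a solution. Expanding each hyperbolic sine in a geometric series, and grouping the terms modulo $b$ and modulo $a$, gives
\begin{equation}
K_{a/b}(\tau)=K_1(b\tau)\sum_{k=0}^{b-1}\sum_{l=0}^{a-1}\exp\left[-\frac{b\tau}{2}\Big(\frac{2k+1}{b}+\frac{2l+1}{a}-2\Big)\right].
\end{equation}
Inserting this in Eq.\ (\ref{kernel}) gives the decomposition of \cite{MMN},
\begin{equation}
f\Big(\frac{q\pm i\mu}{2},\frac ab\Big)\doteq\sum_{k,l}\Fc\Big(\frac{\nu_{kl}\pm i\mu/b}{2}\Big),\qquad
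\nu_{kl}=\frac{q+2k+1}{b}+\frac{2l+1}{a}-2 .
\label{decomp}
\end{equation}
All integrals converge since $\nu_{kl}>-2$, so this is an exact identity.

Pairing each holomorphic term with its complex conjugate would give the fractional charges $\nu_{kl}$. We can, however, pair it with a \emph{different} anti-holomorphic term. Define a permutation of the labels by
\begin{equation}
k'\equiv-(q+k+1)\ \ \mathrm{mod}\ b,\qquad l'=a-1-l,
\end{equation}
with $0\leq k'<b$. Then $q+k+k'+1=b\lfloor(q+k)/b\rfloor+b$, and hence
\begin{equation}
\nu_{kl}+\nu_{k'l'}=2\Big\lfloor\frac{q+k}{b}\Big\rfloor .
\end{equation}
We therefore choose
\begin{equation}
c_{kl}=\frac1b,\qquad p_{kl}=\Big\lfloor\frac{q+k}{b}\Big\rfloor,\qquad\theta_{kl}=\nu_{kl}-p_{kl}.
\label{solution}
\end{equation}
This gives $p_{kl}+\theta_{kl}=\nu_{kl}$ and $p_{kl}-\theta_{kl}=\nu_{k'l'}$. By Eq.\ (\ref{decomp}), the two free energies (\ref{F0A}) and (\ref{FBH}) are then equal for all real $\mu$, with integer magnetic charges.

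For each $l$, the $b$ charges $p_{kl}$ add up to $q$, so the flux is shared between them as evenly as possible. The phases $e^{i\pi\theta_{kl}}$ are roots of unity. At $n$ times the self-dual radius all the magnetic charges equal $q$, and the phases are the $n$th roots of $(-1)^{n-1}$. All $\theta_{kl}$ vanish for $\rho=1$, and for $\rho=1/2$ with $q$ odd. This completes the derivation of (i) and (ii).

To obtain (iii), consider any solution of Eq.\ (\ref{master}) with all $w_j=1$, and expand both sides for real $\tau>0$. Let $r(n)$ be the number of ways to write $n=am+bm'$ with integers $m,m'\geq0$. Then $r(n)=n/ab+O(1)$ for large $n$, and the left hand side is
\begin{equation}
\sum_{n\geq0}\big[r(n)+r(n-aq)\big]\,e^{-\tau(E_0+n/a)},\qquad E_0=\frac{a+b}{2a}-\frac q2 .
\label{lhs}
\end{equation}
The $j$th term on the right consists of two towers,
\begin{equation}
\sum_{\pm}\sum_{m\geq1}m\,\exp\left[-\frac{\tau}{c_j}\Big(m+\frac{\theta_j\pm p_j}{2}\Big)\right].
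\label{rhs}
\end{equation}
Such expansions are unique, even with complex exponents: in a vanishing series, the finitely many terms with the slowest decay would have to cancel among themselves. Since all coefficients in Eq.\ (\ref{rhs}) are positive, each of its exponents must occur in Eq.\ (\ref{lhs}).

In particular, $d_j=a/c_j$ is a positive integer, and each tower occupies a single residue class of $n$ modulo $d_j$. The two towers are displaced by $p_j$ steps. Because $p_j$ is an integer, they occupy the \emph{same} class, where together they contribute $2n/d_j+O(1)$. The total coefficient in Eq.\ (\ref{lhs}) is $2n/ab+O(1)$, so $d_j\geq ab$ and $c_j\leq1/b$. Comparing the double poles of Eq.\ (\ref{master}) at $\tau=0$, we find
\begin{equation}
\frac ab=\sum_{j=1}^Nc_j^2\leq\frac{N}{b^2},
\end{equation}
that is, $N\geq ab$.

If $N=ab$, then every $d_j$ equals $ab$. One term already accounts for the whole growth of the coefficients in its class, so each of the $ab$ classes contains exactly one term. That term must equal the part of Eq.\ (\ref{lhs}) in this class. This fixes the starting points of its two towers, and hence $\theta_j$ and $|p_j|$. Thus Eq.\ (\ref{solution}) is the only solution with $ab$ nodes, up to ordering and the signs of the $p_j$.

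\section{Embeddings in compact Calabi--Yaus}
\label{sec:compact}

To realize Eq.\ (\ref{solution}) we need a compact Calabi--Yau with three properties. It must degenerate to a threefold with $ab$ nodes and no other singularities. The vanishing periods must be free to take the required values. Finally, there must be an integral three-cycle whose intersection numbers with the vanishing cycles are the $p_{kl}$.

\subsection{The local geometry}

The natural local model is
\begin{equation}
Y_{a,b}:\qquad st=\prod_{k=0}^{b-1}(z-\alpha_k),\qquad uv=\prod_{l=0}^{a-1}(z-\beta_l).
\label{Yab}
\end{equation}
It is a deformation of the $\mathbb Z_a\times\mathbb Z_b$ orbifold of the conifold, which is the $c=1$ ground ring at this radius \cite{GJM}. It reduces to Eq.\ (\ref{Yn}) when $a$ or $b$ equals one. Over a path from $\alpha_k$ to $\beta_l$, the circles around the $st$- and $uv$-cylinders sweep out a three-sphere $\gamma_{kl}$. The period of $dz\wedge ds/s\wedge du/u$ on this sphere is proportional to $\alpha_k-\beta_l$.

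Splitting all paths at a common base point writes $\gamma_{kl}$ as a chain depending on $k$ minus a chain depending on $l$. The $ab$ spheres therefore span a lattice of rank $a+b-1$, and the allowed charges and potentials are sums of a function of $k$ and a function of $l$. Eq.\ (\ref{solution}) has precisely this form. So $Y_{a,b}$ supplies, for each holomorphic half, the ground ring geometry at rational radius that was sought in \cite{MMN}.

When roots of one polynomial coincide, $Y_{a,b}$ develops curves of singularities. These are removed by the standard simultaneous resolution. For a surface $st=\prod_{m=1}^n(z-\alpha_m)$, it is covered by $n$ charts $U_m\cong\mathbb C^2$ with
\begin{equation}
z=\alpha_m+\xi\eta,\qquad s=\xi\prod_{j<m}(z-\alpha_j),\qquad t=\eta\prod_{j>m}(z-\alpha_j).
\label{charts}
\end{equation}
On this smooth surface, $z$ has $n$ nondegenerate critical points, with values $\alpha_m$. Once both factors in Eq.\ (\ref{Yab}) are resolved, the only singularities are nodes, one for each pair with $\alpha_k=\beta_l$.

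We say that $Y_{a,b}$ \emph{embeds} if there is a family of projective threefolds with trivial canonical bundle and $h^1(\mathcal O)=0$, parametrized by all small $\alpha_k$ and $\beta_l$, that contains a neighbourhood of the exceptional set of this resolution and is smooth elsewhere. For $a=1$ we may fix $\beta_0=0$ by shifting $z$. An embedding of $Y_{a,b}$ gives one for all smaller $a$ and $b$, by holding the unwanted roots at small generic values.

Each of our examples is, on an open set, a fibre product $\{\pi_1=\pi_2\}$ of two smooth surfaces with functions $\pi_1$ and $\pi_2$. Any path from a nondegenerate critical value of $\pi_1$ to one of $\pi_2$ gives a three-sphere, swept out by the product of the two vanishing circles. The intersection number of two such spheres receives two kinds of contributions, each up to sign:
\begin{itemize}
\item If both start at the same critical point of $\pi_1$, the two thimbles meet once. This contributes the intersection number of the two $\pi_2$-circles. The same holds with $\pi_1$ and $\pi_2$ exchanged.
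\item A crossing of the paths contributes the product of the intersection numbers of the $\pi_1$-circles and of the $\pi_2$-circles.
\end{itemize}
We will use these rules to find cycles dual to the vanishing ones.

\subsection{Fibre products of rational elliptic surfaces}

Consider the rational elliptic surfaces
\begin{equation}
S:\qquad y^2+xy+z^3y=x^3+h_2(z)\,x^2+h_1(z)\,x+h_0(z),
\label{res}
\end{equation}
where the $h_i$ are small polynomials of degree at most two. For $h_i=0$ the discriminant is $z^9(1-27z^3)$, and the fibre at infinity is smooth.

Near $x=y=z=0$, the Hessian of the equation with respect to $(x,y)$ is nondegenerate. The Morse lemma with parameters brings the surface to the form $st=V(z)$, where $V$ is the critical value. For $h_i=0$, the critical point has $x_c=-z^3+O(z^6)$, and $V=z^9+O(z^{12})$. To first order in the $h_i$,
\begin{equation}
\delta V=-(h_0+h_1x_c+h_2x_c^2).
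\end{equation}
The nine functions $z^jx_c^m$ with $0\leq j,m\leq2$ vanish to orders $j+3m=0,\ldots,8$, so they form a basis modulo $z^9$. By Weierstrass preparation, $V$ is a unit times a monic polynomial of degree nine, whose coefficients are therefore local coordinates on the parameter space. We use its roots $\alpha_k$ as parameters, and resolve as in Eq.\ (\ref{charts}).

Let $S'$ be a second such family, with $z^3$ replaced by $-z^3$ in Eq.\ (\ref{res}) and with roots $\beta_l$. The three remaining singular fibres of $S$ lie near $z^3=1/27$, and those of $S'$ near $z^3=-1/27$. The fibre product $S\times_{\mathbb P^1}S'$ is then a Calabi--Yau threefold \cite{Schoen}, singular only where $\alpha_k=\beta_l$. This embeds $Y_{9,9}$.

For the charges, note that the nine circles of $S'$ that vanish near $z=0$ all lie in one primitive class $\delta'$. Since $S'$ is simply connected and has a section, its vanishing circles generate the first homology of the fibre. The intersection numbers of $\delta'$ with the three remaining vanishing circles thus have no common factor.

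Now take the three spheres over paths from $\alpha_k$ to the three remaining critical values of $S'$. Crossings with the paths of the $\gamma_{\tilde kl}$ do not contribute, because the circles in $S$ are homologous. By the first rule, an integer combination $\Gamma_k$ of these spheres satisfies $\Gamma_k\cdot\gamma_{\tilde kl}=\delta_{k\tilde k}$. Exchanging the two surfaces gives classes with $\Gamma'_l\cdot\gamma_{k\tilde l}=\delta_{l\tilde l}$. The vanishing cycles therefore span a primitive sublattice, and obey no relations beyond the local ones.

\subsection{A Weierstrass model with 24 nodes}

To go beyond nine we use elliptic fibrations. Let $B$ be a rational surface with a meromorphic two-form $\omega$ without zeros, and let $\Delta$ be a function on the open set $B^\circ$ where $\omega$ is regular. Consider
\begin{equation}
y^2=x^3-3x+2+\Delta .
\label{weier}
\end{equation}
We use $\omega$ to regard $-3$ and $2+\Delta$ as sections of $-4K_B$ and $-6K_B$. If the second section is holomorphic, Eq.\ (\ref{weier}) defines a projective Weierstrass model with trivial canonical bundle and $h^1(\mathcal O)=0$. In both examples below, the first section vanishes to order at least four, and the second to order exactly five, at every point of one or two disjoint smooth curves at infinity. This gives curves of $E_8$ singularities of constant type, which we resolve crepantly in the usual way \cite{MV}.

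Over $B^\circ$, the model is the fibre product of
\begin{equation}
\pi_1=\Delta,\qquad\pi_2=y^2-(x-1)^2(x+2).
\end{equation}
The function $\pi_2$ has two nondegenerate critical points, with values $0$ and $-4$. Its two vanishing circles meet once, as in any deformation of the cusp. The threefold is singular exactly over those critical points of $\Delta$ whose value is $0$ or $-4$.

Suppose that $\Delta$ has nondegenerate critical points with small values $\mu_m$. Let $\gamma_m$ be the sphere over a short path from $\mu_m$ to $0$, and $\Gamma_m$ the sphere over a path from $\mu_m$ to $-4$.\footnote{In both examples the level curves of $\Delta$ meet infinity transversally at fixed points, so circles can be transported along any path that avoids the critical values.} For small values of $\Delta$, the circles belonging to different critical points are disjoint, so crossings do not contribute. With suitable orientations,
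\begin{equation}
\Gamma_m\cdot\gamma_{\tilde m}=\delta_{m\tilde m}.
\label{dual}
\end{equation}
All integer magnetic charges are thus available. The period of $\gamma_m$ is $\mu_m$ times a nonvanishing function, so it is enough to show that the $\mu_m$ can be varied independently.

Our first example is the geometry of 24 heterotic five-branes on K3 \cite{MV,AM}, with the five-branes placed near a nodal fibre. Start from the Hirzebruch surface $\mathbb F_{12}$, with base coordinate $z$ and fibre coordinate $s$. Let $D=\{s=\infty\}$ be the curve of self-intersection $-12$, and let $F$ be the fibre at $z=\infty$. Blow up, one after another, the 24 points $z=\beta_m$ on the proper transform $D'$ of $\{s=0\}$. The form $\omega=dz\wedge ds/s$ has polar divisor $D+D'+2F$. Its complement $B^\circ$ is the resolution (\ref{charts}) of
\begin{equation}
st=P(z)=\prod_{m=1}^{24}(z-\beta_m).
\end{equation}
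We take
\begin{equation}
\Delta=z+s+t .
\end{equation}
The functions $s$ and $t$ have polar divisors $D+12F$ and $D'+12F$, and the zeros of each avoid its own curve $D$ or $D'$. This gives the orders $(4,5)$ along $D$ and $D'$. Over the rest of $F$, the model restricts to $y^2=x^3+\hat s+1/\hat s$ with $\hat s=s/z^{12}$, which is smooth.

Let us find the critical points of $\Delta$ at $\beta_m=0$. Those with $z\neq0$ satisfy $s=t=\pm z^{12}$ and $1\pm24z^{11}=0$. Their critical value is $11z/12$ with $0<|z|<1$, so they give no singularities. For those with $z=0$, we use the chart $U_m$, in which
\begin{equation}
\Delta=\xi\eta+\xi^m\eta^{m-1}+\xi^{24-m}\eta^{25-m}.
\end{equation}
On the axes $\xi\eta=0$, the critical points are the origins of $U_2,\ldots,U_{23}$, the point $(0,-1)$ of $U_1$, and the point $(-1,0)$ of $U_{24}$. The last two also lie in $U_2$ and $U_{23}$, respectively. All 24 points are nondegenerate and have $\Delta=0$.

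The first order change of a critical value is the change of $\Delta$ at the unperturbed critical point. From Eq.\ (\ref{charts}) we read off
\begin{equation}
\mu_m=\beta_m+O(\beta^2),
\end{equation}
so the 24 critical values are independent.

It remains to identify the local geometry. Near $(x,y)=(1,0)$ we can write $\pi_2=uv$. Blow down the chain of curves introduced by Eq.\ (\ref{charts}), and eliminate $z$ in favour of $w=\Delta=uv$. The equation becomes
\begin{equation}
st-P(w-s-t)=0 .
\end{equation}
At $\beta_m=0$, its Hessian in $(s,t)$ is nondegenerate at the origin, and its critical value is $-w^{24}+O(w^{46})$. The Morse lemma brings it to the form $s't'=V(w)$, where $V$ has 24 zeros near the origin. For generic $\beta_m$, these zeros are the values of $w$ at which the curve $\Delta=w$ is singular, that is, the $\mu_m$. By Weierstrass preparation, and after absorbing a unit in $s'$, we obtain
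\begin{equation}
s't'=\prod_{m=1}^{24}(uv-\mu_m).
\end{equation}
Hence the geometry (\ref{Yn}) embeds for all $n\leq24$.

\subsection{A Weierstrass model with 252 nodes}

If we only want to reproduce the free energy, we can use $ab$ independent nodes and reach many more radii. Take $B=\mathbb F_{12}$ and $\omega=dz\wedge ds$, which has polar divisor $2D+14F$. Let
\begin{equation}
\Delta=C\prod_{i=1}^{7}\big(s-e_i(z)\big),
\end{equation}
with generic polynomials $e_i$ of degree 12. Since $\Delta$ has polar divisor $7D+84F$, the vanishing orders along $D$ are $(8,5)$. The model is smooth over the rest of $F$, because the leading coefficients of the $e_i$ are distinct. A polynomial has finitely many critical values, so we can choose the constant $C$ such that $-4$ is not one of them.

The only singularities then come from the crossings of the seven curves $s=e_i(z)$. Each pair crosses transversally at 12 points and there are no triple points, so we find $12\binom72=252$ nodes. Now deform by
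\begin{equation}
\delta\Delta=\sum_{i<j}k_{ij}(z)\prod_{m\neq i,j}\big(s-e_m(z)\big),\qquad\deg k_{ij}\leq11 .
\end{equation}
This does not affect the analysis at infinity. At a crossing of the curves $i$ and $j$, only the term with $k_{ij}$ is nonzero. A polynomial of degree 11 can take arbitrary values at 12 distinct points, so all 252 critical values vary independently.

By moving unwanted critical values away from zero we obtain any number $N\leq252$ of nodes, with dual cycles as in Eq.\ (\ref{dual}). The smooth members of this family are elliptic Calabi--Yaus over $\mathbb F_{12}$, with Hodge numbers $(11,491)$ \cite{MV}.

\section{Black hole entropy at rational radii}
\label{sec:bh}

\subsection{Charges and the double scaling limit}

Take any of the degenerations above with $ab$ nodes. The vanishing cycles are disjoint and span a primitive sublattice. A basis of this sublattice can therefore be included among the A-cycles of an integral symplectic basis. As usual, we complete the basis generically and use the A-periods as projective coordinates near the nodal threefold.

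On the vanishing cycles we choose the charges and potentials of Eqs.\ (\ref{phi}) and (\ref{solution}). On the remaining A-cycles, whose periods at the nodal threefold we call $X_*^I$, we choose
\begin{equation}
p^I=\lfloor\Lambda\,\mathrm{Re}\,X_*^I\rfloor,\qquad\phi^I=\pi\Lambda\,\mathrm{Im}\,X_*^I,
\end{equation}
and let $\Lambda\to\infty$. All magnetic charges are integers. The two Calabi--Yaus on which $\F_{top}$ and $\overline{\F}_{top}$ are evaluated both lie within $O(1/\Lambda)$ of the nodal one. The topological string coupling is also $O(1/\Lambda)$, so this is the double scaling limit.

\subsection{Classical terms and the twisted index}

The genus $g$ amplitude is homogeneous of degree $2-2g$ in the periods, up to a term in $\ln\Lambda$ at genus one. Apart from the leading singularities, only the Taylor terms of order at most two at genus zero, and a constant at genus one, survive the limit. Genus by genus, we thus find
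\begin{equation}
\F_{BH}=\F_{0A}\Big(\mu,R=\frac{a}{2b},q\Big)+\mathcal P_\Lambda(\mu)+o(1),
\label{final}
\end{equation}
where $\mathcal P_\Lambda$ is a quadratic polynomial. Its constant, linear and quadratic coefficients grow at most as $\Lambda^2$, $\Lambda$ and $\ln\Lambda$. These terms have the same form as the classical terms that were compared with a regulated matrix model potential in \cite{DJLOV}.

Since all $c_{kl}=1/b$, the dependence of the sum (\ref{osv}) on $\mu$ is through the weight $e^{-\pi\mu\mathcal N/b}$, where $\mathcal N$ is the total electric charge associated with the vanishing cycles. In the matrix model, a state with fermion number $N_F$ has weight $e^{-2\pi R\mu N_F}$. We are led to the identification
\begin{equation}
\mathcal N=aN_F .
\end{equation}
Once the classical terms are matched, the Legendre transforms in $\mu$ agree, and
\begin{equation}
S_{BH}=\F_{BH}-\mu\,\partial_\mu\F_{BH}=-2\pi R\,F_{0A}(N_F,q),
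\end{equation}
with $F_{0A}$ the canonical free energy. Here $S_{BH}$ is the logarithm of the index at fixed $\mathcal N$, with the other electric charges summed over and the phases $e^{i\pi\theta\cdot Q}$ inserted.

The factor $a$ suggests a consistency check. Shifting all $\theta_{kl}$ by $2/a$ multiplies the twisted index by $e^{2\pi i\mathcal N/a}$. Modulo two, the same shift just permutes the label $l$ cyclically, and it leaves the magnetic charges alone. If $\Omega(p,Q)$ is invariant under this relabelling, the twisted index vanishes unless $a$ divides $\mathcal N$. This is the condition for $N_F$ to be an integer.

\section{Conclusions and outlook}

We have classified the radii at which the 0A matrix model is a black hole free energy near a multi-conifold point. Charge quantization leaves only $\rho=1$, and $\rho=1/2$ with odd flux, if the potentials are real. A twist by roots of unity gives all rational radii, and no choice of potentials gives an irrational one. The decomposition of \cite{DJLOV,MMN} turns out to have the smallest possible number of conifolds, but its holomorphic and anti-holomorphic terms must be paired in a new way. We have realized the resulting black holes on compact Calabi--Yaus whenever $ab\leq252$, and on the ground ring geometry itself for $a,b\leq9$ and for integer and inverse integer radii up to $n=24$.

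We do not claim that these three bounds are optimal. An embedding of $Y_{a,b}$ requires $h^{2,1}\geq a+b-1$, so reaching all rational radii in this way would need Calabi--Yaus with unbounded Hodge numbers. It would be interesting to know whether 24 is the largest $n$ for which Eq.\ (\ref{Yn}) embeds.

The identity between Eqs.\ (\ref{F0A}) and (\ref{FBH}) is exact when the conifold amplitude is completed by the Barnes function. On the compact manifold, however, Eq.\ (\ref{final}) is a statement about the genus expansion. Whether the black hole selects this completion is a question for a microscopic count, in which the phases of Eq.\ (\ref{solution}) should appear as fugacities for the wrapped three-branes.

\end{document}
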